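\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\TK}{\mathcal{TK}}
\newcommand{\BUC}{\operatorname{BUC}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}
\title{Toeplitz algebras on Fock spaces with non-Gaussian weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
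\maketitle

\begin{abstract}
We study the Toeplitz algebra over the Fock spaces $F_\varphi^p$, where $0<p\le\infty$ and the complex Hessian of $\varphi$ is bounded from above and below. We prove a correspondence theorem, which implies that Toeplitz operators are dense in this algebra. An element of the algebra is Fredholm if and only if all its limit operators are invertible, and its essential norm equals the maximum of their norms. This extends results of Fulsche for Gaussian weights and $p\ge1$, and turns his isomorphism onto the algebra of limit operators into an isometry. Further, the essential spectrum of a Toeplitz operator is independent of $p$, while that of a general element of the Toeplitz algebra need not be.

\medskip
\textbf{AMS subject classification:} Primary: 47L80; Secondary: 47B35, 47A53, 30H20

\medskip
\textbf{Keywords:} Toeplitz algebras, generalized Fock spaces, limit operators
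\end{abstract}

\section{Introduction}
Over the Fock spaces $F_t^p$ with Gaussian weight, the \emph{Toeplitz algebra} $\T$, i.e.\ the closed algebra generated by the Toeplitz operators with bounded symbols, is well understood. Bauer and Isralowitz \cite{BI} characterized its compact elements. Xia \cite{Xia} proved for $p=2$ that it is the closure of the set of Toeplitz operators, see also \cite{Hagger}. Fulsche and Hagger \cite{FH} described its Fredholm elements for $1<p<\infty$. Building on Werner's correspondence theory \cite{Werner}, Fulsche \cite{F20,F24} unified these results and carried them to $p=1,\infty$. Write $\TK$ for the ideal of compact elements of $\T$ and $\widetilde A$ for the Berezin transform of $A$. The remaining notation is explained in the body of the paper.

\begin{thm*}[\cite{F24}]
Let $1\le p\le\infty$ and let $A$ belong to the Toeplitz algebra over $F_t^p$.
\begin{enumerate}[(1)]
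\item Let $\mathcal D_0\subset\BUC(\Cn)$ be a closed, translation invariant subspace. Then $A$ is a norm limit of Toeplitz operators with symbols in $\mathcal D_0$ if and only if $\widetilde A\in\mathcal D_0$.
\item $A$ is Fredholm if and only if all limit operators $A_x$, $x\in\partial\Cn$, are invertible.
\item $\T/\TK$ is isomorphic, with equivalent norms, to the algebra $\mathfrak{lim}\,\T$ of compatible families of limit operators.
\end{enumerate}
\end{thm*}

For $p<\infty$, the estimate behind (3) is $\sup_x\|A_x\|\le\|A+\TK\|\le\|P_t\|\sup_x\|A_x\|$, where $P_t$ is the Fock projection. The proofs rest on the Weyl operators, and \cite[Section 7]{F24} asks whether part of the theory survives for other weights. The standard class of such weights is given by
\begin{align}\label{eq:weight}
m\,dd^c|z|^2\le dd^c\varphi\le M\,dd^c|z|^2,\qquad 0<m\le M.
\end{align}
For this class, compactness criteria were obtained in \cite{Isr,IMW,HLW}, and Fredholm criteria for symbols of vanishing mean oscillation in \cite{HV20,HV22}. Isralowitz \cite{Isr} asked whether the closure of the sufficiently localized operators on $F_\varphi^p$ is a Toeplitz algebra.

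There are three obstacles. The space $F_\varphi^p$ carries no translations, so Wiener's approximation theorem does not apply. For $p<1$, Bochner integrals and most duality arguments are unavailable. Finally, cutting off and projecting an entire function costs the factor $\|P_t\|$. We overcome all three. In the following statements, $\varphi$ is any weight satisfying \eqref{eq:weight}, and the underlying space is $F_\varphi^p$ with $0<p\le\infty$, or $f_\varphi^\infty$.

\begin{thmA}
Let $\mathcal D_0\subset\BUC(\Cn)$ be a closed, translation invariant subspace which is invariant under multiplication by $\eta\ast\partial_j\bar\partial_l\varphi$ for all $\eta\in L^1(\Cn)$ and all $j,l$. Then, for $A\in\T$,
\begin{align*}
A\in\overline{\{T_f:f\in\mathcal D_0\}}\iff\widetilde A\in\mathcal D_0 .
\end{align*}
In particular, $\T=\overline{\{T_f:f\in\BUC(\Cn)\}}$.
\end{thmA}

The condition involving $\varphi$ is empty when the complex Hessian of $\varphi$ is constant, and for no other weight can it be dropped (Proposition \ref{prop:rigid}). We also answer the question of Isralowitz affirmatively (Theorem \ref{thm:xia}). In our main result, the limit operator $A_x$ acts on the Fock space of a \emph{limit weight} $\varphi_x$.

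\begin{thmB}
Let $A\in\T$.
\begin{enumerate}[(1)]
\item $A$ is Fredholm if and only if $A_x$ is invertible for every $x\in\partial\Cn$.
\item $\|A\|_{ess}=\|A+\TK\|=\max_{x\in\partial\Cn}\|A_x\|$.
\item The map $A+\TK\mapsto(A_x)_x$ is an isometric isomorphism of $\T/\TK$ onto $\mathfrak{lim}\,\T$.
\end{enumerate}
\end{thmB}

To our knowledge, the identity (2) for $p\ne2$, and all three parts for $p<1$, are new even for Gaussian weights. For Gaussian weights and $p\geq 1$, Fulsche \cite{F25} found a dense subalgebra of $\T$ on which spectral data do not depend on $p$. For Toeplitz operators we extend this to our setting, and we show that it fails on the whole of $\T$.

\begin{thmC}
The spectrum, the essential spectrum and the Fredholm index of a finite sum of products of Toeplitz operators with bounded symbols do not depend on $p\in(0,\infty]$. On the other hand, there is an operator which belongs to the Toeplitz algebra for every $p$ and has essential spectral radius $2^{1/p-1}$ on $F_\varphi^p$ for $1\le p\le\infty$.
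\end{thmC}

Several ideas are taken from earlier work. Translated weights and their limits come from sampling theory \cite{OS,GHOR}. The description of band-dominated operators through commutators with exponentials is classical \cite{RRS}, and the approximation of rank one operators by means of analyticity is a step in \cite{Xia}. The iteration in Proposition \ref{prop:attained} is due to Lindner and Seidel \cite{LS}, and the analogue of Theorem B(2) for sequence spaces is in \cite{HLS}. Hagger and Seifert \cite{HS} developed an axiomatic limit operator theory for $1<p<\infty$. In that range, Theorem B(1) could presumably also be obtained by checking their axioms with the help of Section \ref{sec:prelim}. The route to the Fredholm criterion through compatible families is that of \cite{F24}.

Sections \ref{sec:corr} and \ref{sec:appl} contain the proof of Theorem A, Section \ref{sec:fred} that of Theorem B, and Section \ref{sec:p} that of Theorem C. The space $F_\varphi^\infty$ is postponed to Section \ref{sec:infty}, where we also correct a statement of \cite{F24} about $F_t^\infty$.

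\section{Preliminaries}\label{sec:prelim}
Fix $0<m\le M$. A \emph{weight} is a continuous function $\psi:\Cn\to\mathbb R$ for which $\psi-m|\cdot|^2$ and $M|\cdot|^2-\psi$ are plurisubharmonic. This is how we read \eqref{eq:weight}. We absorb the weight into the functions and set, for $0<p\le\infty$,
\begin{align*}
F_\psi^p:=\{u\in L^p(\Cn):ue^\psi\text{ is entire}\},\qquad f_\psi^\infty:=F_\psi^\infty\cap C_0(\Cn).
\end{align*}
For $\psi(z)=|z|^2/(2t)$, multiplication by $e^\psi$ gives the usual spaces $F_t^p$ and $f_t^\infty$.

We write $\F_\psi$ for $F_\psi^p$ if $p<\infty$ and for $f_\psi^\infty$ if $p=\infty$, and we put $r:=\min\{p,1\}$. The $r$-th powers of all quasi-norms below are subadditive, and we simply call them norms. Constants implicit in $\lesssim$ and $\simeq$ never depend on $\psi$. We fix a radial $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and let $\chi_R:=\chi(\cdot/R)$.

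Let $k=k^\psi$ be the reproducing kernel of $F_\psi^2$, let $k_w:=k(\cdot,w)$, and let $P=P^\psi$ be the integral operator with kernel $k$. We use the following facts from \cite{Delin,SV}, see also \cite[Section 2]{GHOR} and \cite[Theorem 2.1]{Isr}. We have $Pu=u$ for $u\in F_\psi^\infty$, and there is $\theta=\theta(n,m,M)>0$ such that
\begin{gather}
|k(z,w)|\lesssim e^{-\theta|z-w|},\qquad k(z,z)\gtrsim1,\label{eq:kernel}\\
|u(z)|^p\lesssim\int_{B(z,1)}|u(w)|^p\,dw\qquad(ue^\psi\text{ entire},\ 0<p<\infty).\label{eq:mean}
\end{gather}
We also need H\"ormander's estimate $\|v-Pv\|_2\lesssim\|e^{-\psi}\bar\partial(e^\psi v)\|_2$ for $v\in L^2$. Where these facts are stated for smooth weights only, they extend by mollification, which preserves $m,M$ and changes $\psi$ by a uniformly small amount.

Let $d\mu=\pi^{-n}e^{-|z|^2}dz$. Let $\Omega$ be the set of all weights in $L^2(\mu)$ which are orthogonal to the holomorphic polynomials, with the topology of locally uniform convergence. The next lemma is a variant of results in \cite[Section 4]{GHOR}, with a canonical choice of representatives.

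\begin{lem}\label{lem:omega}
\begin{enumerate}[(1)]
\item For each weight $\psi$ there is a unique $\psi^\circ\in\Omega$ such that $\psi-\psi^\circ$ is pluriharmonic.
\item $\Omega$ is compact, and its topology is that of weak$^\ast$ convergence of the complex Hessians in $L^\infty$.
\item The map $\Omega\ni\psi\mapsto k^\psi$ is continuous with respect to locally uniform convergence.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Section 2.4]{GHOR}, every weight differs by a pluriharmonic function from one of polynomial growth. From the latter we subtract its orthogonal projection onto the closed span of the monomials $z^\alpha,\bar z^\alpha$ in $L^2(\mu)$. This projection is real and pluriharmonic, so we obtain $\psi^\circ$.

The polynomials $H_{\alpha\beta}=(-1)^{|\alpha|+|\beta|}e^{|z|^2}\bar\partial^\alpha\partial^\beta e^{-|z|^2}$ form an orthogonal basis of $L^2(\mu)$ with $\|H_{\alpha\beta}\|^2=\alpha!\beta!$, $H_{\alpha0}=z^\alpha$ and $H_{0\beta}=\bar z^\beta$. Let $h$ be an element of $\Omega$ or a difference of two elements. Integration by parts gives $\langle\partial_j\bar\partial_lh,H_{\alpha\beta}\rangle=\langle h,H_{\alpha+1_j,\beta+1_l}\rangle$, where $1_j$ is the $j$-th unit multi-index. Hence,
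\begin{align*}
\sum_{j,l}\|\partial_j\bar\partial_lh\|_{L^2(\mu)}^2=\sum_{\alpha,\beta}|\alpha||\beta|\frac{|\langle h,H_{\alpha\beta}\rangle|^2}{\alpha!\beta!}\ge\|h\|_{L^2(\mu)}^2 .
\end{align*}
This proves uniqueness and shows that $\Omega$ is bounded in $L^2(\mu)$. As the Laplacians are uniformly bounded, interior estimates for the Poisson equation show that $\Omega$ is bounded in $C^1$ on every ball. A locally uniform limit of elements of $\Omega$ is a weight and a weak limit in $L^2(\mu)$, so it lies in $\Omega$. Thus $\Omega$ is compact. The map sending $\psi$ to its complex Hessian is continuous and injective, which gives (2).

For (3), let $\psi_j\to\psi$. By \eqref{eq:kernel} and Montel's theorem, we may assume that $k^{\psi_j}\to k'$ locally uniformly. Then $k'$ is Hermitian, satisfies \eqref{eq:kernel}, and $k'(\cdot,w)\in F_\psi^2$. Let $P'$ be its integral operator and let $u\in F_\psi^2$. Apply H\"ormander's estimate for $\psi_j$ to $\chi_Rue^{\psi-\psi_j}$ and let $j\to\infty$. This gives $\|(I-P')(\chi_Ru)\|_2\lesssim\|u\|_2/R$. Hence $P'u=u$, and so $k'=k^\psi$.
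\end{proof}

Passing from $\varphi$ to $\varphi^\circ$ multiplies the Fock spaces by a unimodular function and leaves symbols unchanged. We therefore consider only weights in $\Omega$ from now on. By Lemma \ref{lem:omega}(2), $\psi_a:=(\psi(\cdot+a))^\circ$ defines a continuous action of $\Cn$ on $\Omega$. Write $\psi(\cdot+a)-\psi_a=\operatorname{Re}h$ with $h$ entire, and set
\begin{align*}
U_av:=\lambda\,v(\cdot+a),\qquad\lambda:=e^{-i\operatorname{Im}h}.
\end{align*}
Then $U_a$ maps $\F_\psi$ isometrically onto $\F_{\psi_a}$, and it is determined up to a unimodular constant. For $A\in\mathcal L(\F_\psi)$ let $A_a:=U_aAU_a^{-1}\in\mathcal L(\F_{\psi_a})$, and for a symbol $f$ let $f_a:=f(\cdot+a)$. Then $(A_a)_b=A_{a+b}$.

As $P$ is not defined on $L^p$ for $p<1$, we work in an amalgam space. Let $v^\ast(z):=\|v\|_{L^\infty(B(z,1))}$ and $\|v\|_W:=\|v^\ast\|_p$. Let $W$ be the closure in this norm of the bounded functions with compact support. The norm is translation invariant and dominates $\|v\|_p$. It is equivalent to the $\ell^p$ norm of the suprema of $|v|$ over the unit lattice cubes. By \eqref{eq:mean}, $\F_\psi\subset W\cap C_0(\Cn)$, and $\|u\|_W\simeq\|u\|_p$ on $\F_\psi$. For an integral operator $L$, Young's inequality $\ell^r\ast\ell^p\subset\ell^p$ gives
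\begin{align}\label{eq:young}
|L(z,w)|\le h(z-w)\quad\Longrightarrow\quad\|L\|_{W\to W}\lesssim\|h^\ast\|_r .
\end{align}
So $P$ is a bounded projection of $W$ onto $\F_\psi$, and $\|[P,g]\|_{W\to W}\lesssim\operatorname{Lip}(g)$ for bounded Lipschitz functions $g$. The Toeplitz operator $T_fu:=P(fu)$ satisfies $\|T_f\|\lesssim\|f\|_\infty$ and $(T_f)_a=T_{f_a}$. Also, $\|A\|\simeq\|AP\|_{W\to W}$ for $A\in\mathcal L(\F_\psi)$.

Every continuous linear functional $\ell$ on $\F_\psi$ satisfies
\begin{align}\label{eq:functional}
\ell(Pv)=\int\ell(k_w)v(w)\,dw,\qquad v\in W\cap L^1 .
\end{align}
Indeed, if $v$ has compact support, then the sums $\sum_j(\int_{E_j}v)k_{w_j}$, $w_j\in E_j$, over fine partitions converge to $Pv$ locally uniformly with a majorant $Ce^{-\theta|z|}$, hence in $\F_\psi$. The general case follows by truncation. Taking $v=k_z$ shows that $z\mapsto\overline{\ell(k_z)}$ belongs to $F_\psi^\infty$.

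The \emph{kernel} of $A\in\mathcal L(\F_\psi)$ is $A(z,w):=(Ak_w)(z)$. By the above, $|A(z,w)|\lesssim\|A\|$, and $AP$ acts on $W\cap L^1$ as the integral operator with this kernel. The function $A(z,w)e^{\psi(z)+\psi(w)}$ is holomorphic in $z$ and antiholomorphic in $w$, and
\begin{align}\label{eq:covariance}
A_a(z,w)=\lambda(z)\overline{\lambda(w)}A(z+a,w+a).
\end{align}
The \emph{Berezin transform} is $\widetilde A(z):=A(z,z)/k(z,z)$. We have $\widetilde{A_a}=(\widetilde A)_a$. By Cauchy's estimates and the compactness of $\Omega$, these translates are equicontinuous at $0$. Hence $\widetilde A\in\BUC(\Cn)$, the space of bounded uniformly continuous functions.

Finally, $\T_\psi$ denotes the closed subalgebra of $\mathcal L(\F_\psi)$ generated by the $T_f$ with $f\in L^\infty(\Cn)$. For a subspace $\mathcal D_0\subset L^\infty(\Cn)$, $\T_{lin}(\mathcal D_0)$ is the closure of $\{T_f:f\in\mathcal D_0\}$. We fix $\varphi\in\Omega$ and write $\F=\F_\varphi$ and $\T=\T_\varphi$.

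\section{The Correspondence Theorem}\label{sec:corr}
Let $e_\xi(z):=e^{i\operatorname{Re}(z\cdot\bar\xi)}$ and $\omega_A(\delta):=\sup_{|\xi|\le\delta}\|[A,T_{e_\xi}]\|$. We set
\begin{align*}
\mathcal C_1(\F):=\{A\in\mathcal L(\F):\omega_A(\delta)\to0\text{ as }\delta\to0\}.
\end{align*}
This is a closed and inverse closed subalgebra of $\mathcal L(\F)$. For Gaussian weights the $T_{e_\xi}$ are multiples of the Weyl operators, so the definition agrees with that of \cite{F24}. A family of operators $A\in\mathcal L(\F_\psi)$, where $\psi\in\Omega$ may vary, is called \emph{uniform} if it is bounded and $\sup_A\omega_A(\delta)\to0$ as $\delta\to0$.

Let $\mathcal A_\varphi$ be the algebra of all functions $z\mapsto F(\varphi_z)$ with $F\in C(\Omega)$. It is contained in $\BUC(\Cn)$. By Lemma \ref{lem:omega}(2) and the Stone--Weierstrass theorem, it is the closed unital algebra generated by the functions $\eta\ast\partial_j\bar\partial_l\varphi$, $\eta\in L^1(\Cn)$. We call a closed, translation invariant subspace $\mathcal D_0\subset\BUC(\Cn)$ \emph{admissible} if $\mathcal A_\varphi\mathcal D_0\subset\mathcal D_0$. Examples are $\BUC(\Cn)$ and $C_0(\Cn)$. This section is devoted to the following result.

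\begin{thm}\label{thm:corr}
Let $\mathcal D_0$ be admissible and $A\in\mathcal C_1(\F)$. Then $A\in\T_{lin}(\mathcal D_0)$ if and only if $\widetilde A\in\mathcal D_0$.
\end{thm}

The first step is to cut off the kernel. Let $A^R$ be the integral operator on $W$ with kernel $\chi_R(z-w)A(z,w)$.

\begin{lem}\label{lem:band}
On every uniform family, $\|AP-A^R\|_{W\to W}\to0$ uniformly as $R\to\infty$.
\end{lem}
\begin{proof}
Let $\sigma(\delta)$ be the supremum of $\|[e_\xi,AP]\|_{W\to W}$ over the family and over $|\xi|\le\delta$. The identity
\begin{align*}
[e_\xi,AP]=[T_{e_\xi},A]P+[e_\xi,P]AP+AP[e_\xi,P]
\end{align*}
shows that the bounded function $\sigma$ tends to $0$ as $\delta\to0$.

Let $p\ge1$. Write $\chi=\int\eta(\xi)e_\xi\,d\xi$ with $\eta\in L^1$ and $\int\eta=1$. For compactly supported $v\in W$ we have, pointwise,
\begin{align*}
(A^R-AP)v=\int\eta(\xi)\,[e_{\xi/R},AP](e_{-\xi/R}v)\,d\xi .
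\end{align*}
By Minkowski's inequality, $\|A^R-AP\|_{W\to W}\le\int|\eta(\xi)|\sigma(|\xi|/R)\,d\xi\to0$.

Let $p<1$. Since $\|(e_\xi-e_\xi(w))k_w\|_W\lesssim|\xi|$ and
\begin{align*}
(e_\xi-e_\xi(w))Ak_w=[e_\xi,AP]k_w+AP\big((e_\xi-e_\xi(w))k_w\big),
\end{align*}
the integral $\int|e_\xi(z-w)-1|^p|A(z,w)|^p\,dz$ tends to $0$ as $\xi\to0$, uniformly in $w$ and $A$. For $|y|\ge R$, the mean of $|e_\xi(y)-1|^p$ over $|\xi|\le1/R$ is bounded below by a positive constant independent of $y$ and $R$. Therefore,
\begin{align*}
\rho(R):=\sup_{A,w}\int_{|z-w|\ge R}|A(z,w)|^p\,dz\to0 .
\end{align*}
Applying \eqref{eq:mean} in both variables, we get for every lattice cube $Q'$
\begin{align*}
\sum_Q\ \sup_{z\in Q,\,w\in Q'}\big|(1-\chi_R(z-w))A(z,w)\big|^p\lesssim\rho(R-2),
\end{align*}
where $Q$ runs through the lattice cubes. As $p<1$, this column bound implies $\|AP-A^R\|_{W\to W}^p\lesssim\rho(R-2)$.
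\end{proof}

The second step replaces Wiener's approximation theorem. Let $Y$ be the Banach space of continuous kernels $L$ for which $L(\zeta,\zeta')e^{\theta(|\zeta|+|\zeta'|)/2}$ vanishes at infinity, normed by the supremum of the modulus of this function. We write $u\otimes k_w$ for the operator $v\mapsto v(w)u$. Thus $k_v\otimes k_w$ has the kernel $k(\zeta,v)k(w,\zeta')$, and $T_f=\int f(z)\,k_z\otimes k_z\,dz$ in the sense of kernels.

\begin{lem}\label{lem:wiener}
For $R,\delta>0$ there is $c\in C_c(\Omega\times\overline{B(0,2R)}\times\Cn)$ such that for all $\psi\in\Omega$ and $|y|\le2R$,
\begin{align*}
\Big\|k_0^\psi\otimes k_y^\psi-\int c(\psi,y,v)\,k_v^\psi\otimes k_v^\psi\,dv\Big\|_Y<\delta .
\end{align*}
\end{lem}
\begin{proof}
By \eqref{eq:kernel} and Lemma \ref{lem:omega}(3), the map $(\psi,v,w)\mapsto k_v^\psi\otimes k_w^\psi\in Y$ is continuous. Fix $\psi$. Suppose that $\ell\in Y'$ annihilates $\int c(v)k_v\otimes k_v\,dv$ for all $c\in C_c(\Cn)$. Then $\ell(k_v\otimes k_v)=0$ for all $v$. Since $\ell$ is given by a measure, $e^{\psi(v)+\psi(w)}\ell(k_v\otimes k_w)$ is antiholomorphic in $v$ and holomorphic in $w$. It vanishes on the diagonal, hence identically.

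By the Hahn--Banach theorem, for each $(\psi,y)$ the inequality holds with some $c\in C_c(\Cn)$. The same $c$ works in a neighbourhood of $(\psi,y)$. A finite partition of unity on the compact space $\Omega\times\overline{B(0,2R)}$ finishes the proof.
\end{proof}

For a continuous function $\kappa$ on $\Omega\times\Cn$ with $\int\sup_\psi|\kappa(\psi,s)|\,ds<\infty$, we define
\begin{align*}
(\kappa\star_\psi f)(z):=\int\kappa(\psi_z,s)f(z+s)\,ds,\qquad f\in\BUC(\Cn).
\end{align*}
This is a Bochner integral in $\BUC(\Cn)$. In particular, admissible spaces are invariant under $f\mapsto\kappa\star_\varphi f$. The next result inverts the Berezin transform approximately by such operators.

\begin{prop}\label{prop:approx}
For every uniform family and every $\varepsilon>0$ there is $\kappa\in C_c(\Omega\times\Cn)$ such that each member $A\in\mathcal L(\F_\psi)$ of the family satisfies $\|A-T_{\kappa\star_\psi\widetilde A}\|\le\varepsilon$.
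\end{prop}
\begin{proof}
We may assume $\|A\|\le1$. By Lemma \ref{lem:band}, it suffices to approximate $PA^R|_{\F_\psi}$ for a fixed $R$. In the sense of kernels, \eqref{eq:covariance} gives
\begin{align*}
PA^RP&=\iint\chi_R(y)A(a,a+y)\,k_a\otimes k_{a+y}\,dy\,da\\
&=\iint\chi_R(y)\,U_a^{-1}\big[A_a(0,y)\,k_0^{\psi_a}\otimes k_y^{\psi_a}\big]U_a\,dy\,da .
\end{align*}
Let $\delta\le1$, take $c$ from Lemma \ref{lem:wiener}, and put
\begin{align*}
b(a,y):=\int\overline{c(\psi_a,y,v)}A(a+v,a+v)\,dv .
\end{align*}
The number $A_a(v,w)$ is the integral of the bounded kernel of $A_a$ against the complex conjugate of the kernel of $k_v^{\psi_a}\otimes k_w^{\psi_a}$. Hence Lemma \ref{lem:wiener} gives $|A_a(0,y)-b(a,y)|\lesssim\delta$, and in particular $|b|\lesssim1$. Using the lemma a second time, we get
\begin{align*}
\Big\|A_a(0,y)\,k_0^{\psi_a}\otimes k_y^{\psi_a}-b(a,y)\int c(\psi_a,y,v)\,k_v^{\psi_a}\otimes k_v^{\psi_a}\,dv\Big\|_Y\le C_R\delta .
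\end{align*}
Now conjugate with $U_a$, which turns $k_v^{\psi_a}\otimes k_v^{\psi_a}$ into $k_{a+v}\otimes k_{a+v}$, and integrate against $\chi_R(y)\,dy\,da$. We have $\int e^{-\theta(|\zeta-a|+|\zeta'-a|)/2}da\lesssim e^{-\theta|\zeta-\zeta'|/4}$. So the kernel of $PA^RP$ differs by at most $C_R'\delta e^{-\theta|\zeta-\zeta'|/4}$ from that of $T_g$, where
\begin{align*}
g(z)=\iint\chi_R(y)\,b(z-v,y)\,c(\psi_{z-v},y,v)\,dv\,dy .
\end{align*}
By \eqref{eq:young}, the operators differ in norm by at most $C_R''\delta$, which is as small as we like. Inserting the definition of $b$ shows that $g=\kappa\star_\psi\widetilde A$ with
\begin{align*}
\kappa(\psi,s):=k^\psi(s,s)\iint\chi_R(y)\,c(\psi_{-v},y,v)\,\overline{c(\psi_{-v},y,v+s)}\,dv\,dy .
\end{align*}
This function is continuous, compactly supported and independent of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
If $\widetilde A\in\mathcal D_0$, apply Proposition \ref{prop:approx} to the family $\{A\}$. For the converse, note that
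\begin{align}\label{eq:berezin}
\widetilde{T_f}=\beta\star_\varphi f,\qquad\beta(\psi,s):=|k^\psi(0,s)|^2/k^\psi(0,0).
\end{align}
So $\widetilde{T_f}\in\mathcal D_0$ for $f\in\mathcal D_0$, and the claim follows from $\|\widetilde A\|_\infty\lesssim\|A\|$.
\end{proof}

\begin{prop}\label{prop:rigid}
The conclusion of Theorem \ref{thm:corr} holds for all closed, translation invariant subspaces of $\BUC(\Cn)$ if and only if the complex Hessian of $\varphi$ is constant.
\end{prop}
\begin{proof}
If the Hessian is constant, all such subspaces are admissible. Conversely, take $\mathcal D_0=\mathbb Ce_\xi$ and $A=T_{e_\xi}$, which lies in $\mathcal C_1(\F)$ by Theorem \ref{thm:xia} below. By \eqref{eq:berezin}, $\int\beta(\varphi_z,s)e_\xi(s)\,ds$ is independent of $z$ for every $\xi$. Hence so is $\beta(\varphi_z,\cdot)$. Near $s=0$, the function $\log\beta(\varphi_z,s)+2\varphi_z(s)$ is pluriharmonic. Thus all translates of the Hessian of $\varphi$ agree on a fixed ball, so the Hessian is constant.
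\end{proof}

\section{Consequences of the Correspondence Theorem}\label{sec:appl}
We call $A\in\mathcal L(\F)$ \emph{sufficiently localized} if $|A(z,w)|\le C(1+|z-w|)^{-s}$ for some $s>2n/r$. For $p\ge1$, this is the decay condition of \cite{Isr}. By \eqref{eq:kernel}, Toeplitz operators with bounded symbols have this property.

\begin{thm}\label{thm:xia}
We have $\T=\mathcal C_1(\F)=\T_{lin}(\BUC(\Cn))$, and this algebra is the closure of the sufficiently localized operators. It is inverse closed in $\mathcal L(\F)$.
\end{thm}
\begin{proof}
Let $A$ be sufficiently localized. On $\F$ we have $[A,T_{e_\xi}]=P[AP,e_\xi]$. The kernel of $[AP,e_\xi]$ is bounded by $C\min\{2,|\xi||y|\}(1+|y|)^{-s}$, where $y=z-w$. By \eqref{eq:young} and dominated convergence, $A\in\mathcal C_1(\F)$. In particular, $\T\subset\mathcal C_1(\F)$. Theorem \ref{thm:corr} gives $\mathcal C_1(\F)\subset\T_{lin}(\BUC(\Cn))\subset\T$.
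\end{proof}

Together with Theorem \ref{thm:corr}, this proves Theorem A over $\F$.

\begin{thm}\label{thm:compact}
An operator $A\in\T$ is compact if and only if $\widetilde A\in C_0(\Cn)$. Moreover, $\TK=\T_{lin}(C_0(\Cn))$, and each element of $\TK$ is a norm limit of finite rank operators.
\end{thm}
\begin{proof}
If $A$ is compact, then $\{Ak_w:w\in\Cn\}$ is relatively compact in $C_0(\Cn)$, so $\widetilde A\in C_0(\Cn)$. This in turn gives $A\in\T_{lin}(C_0(\Cn))$ by Theorem \ref{thm:corr}. Finally, for $f\in C_c(\Cn)$ the Riemann sums of $\int f(z)k_z\otimes k_z\,dz$ converge to $T_f$ in $Y$, hence in operator norm by \eqref{eq:young}.
\end{proof}

As usual, an operator is Fredholm if it has finite-dimensional kernel and closed range of finite codimension.

\begin{prop}\label{prop:regularizer}
An operator $A\in\T$ is Fredholm if and only if $A+\TK$ is invertible in $\T/\TK$.
\end{prop}
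\begin{proof}
Let $A+\TK$ be invertible. By Theorem \ref{thm:compact} and a Neumann series, $A$ is invertible modulo finite rank operators, hence Fredholm.

Conversely, let $A$ be Fredholm. Point evaluations separate the elements of $\ker A$, so there is a projection onto $\ker A$ of the form $K_2=\sum_ju_j\otimes k_{w_j}$. The open mapping theorem yields $B\in\mathcal L(\F)$ with $BA=I-K_2$ and $AB=I-K_1$, where $K_1$ has finite rank. With $D:=T_{e_\xi}-I$ we have
\begin{align*}
[B,D]=B[D,A]B+BDK_1-K_2DB .
\end{align*}
Let $\xi\to0$. Then $\|[D,A]\|\to0$. Since $D\to0$ strongly, $\|DK_1\|\to0$. By \eqref{eq:kernel}, $|Du(w)|\le C_w|\xi|\|u\|_p$, so $\|K_2D\|\to0$. Hence $B\in\mathcal C_1(\F)=\T$, and consequently $K_1,K_2\in\TK$.
\end{proof}

\section{The Fredholm property and the essential norm}\label{sec:fred}
Let $\mathcal M$ be the maximal ideal space of $\BUC(\Cn)$, viewed as a compactification of $\Cn$, and let $\partial\Cn:=\mathcal M\setminus\Cn$. Translations extend to homeomorphisms $x\mapsto x+a$ of $\mathcal M$, which preserve the compact set $\partial\Cn$. For $f\in\BUC(\Cn)$, the limit function $f_x(a):=f(x+a)$ depends continuously on $x$, locally uniformly in $a$. Since $\mathcal A_\varphi\subset\BUC(\Cn)$, the map $z\mapsto\varphi_z$ extends to a continuous map $\mathcal M\ni x\mapsto\varphi_x\in\Omega$ with $(\varphi_x)_a=\varphi_{x+a}$. We write $\F_x$ and $P_x$ for the Fock space and the projection of $\varphi_x$.

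\subsection{Limit operators}
\begin{lem}\label{lem:limit}
For $A\in\T$, the family $(A_z)_{z\in\Cn}$ extends uniquely to a family $A_x\in\T_{\varphi_x}$, $x\in\mathcal M$, such that $x\mapsto A_xP_x1_D\in\mathcal L(W)$ is norm continuous for every ball $D$. The map $A\mapsto A_x$ is a contractive unital homomorphism. Further, $(A_x)_a=A_{x+a}$, and $(T_f)_x=T_{f_x}$ for $f\in\BUC(\Cn)$.
\end{lem}
\begin{proof}
Let $f\in\BUC(\Cn)$. By Lemma \ref{lem:omega}(3), the kernel of $T_{f_x}\in\mathcal L(\F_x)$ depends continuously on $x$, locally uniformly. It is bounded by $C\|f\|_\infty e^{-\theta|z-w|/2}$. So \eqref{eq:young} gives the required continuity for $A=T_f$, and in particular for $A=I$. For compactly supported $v\in W$, the inequality $\|T_{f_z}P_zv\|_p\le\|T_f\|\|P_zv\|_p$ passes to the limit $z\to x$. Hence $\|T_{f_x}\|\le\|T_f\|$. By Theorem \ref{thm:xia}, $T_f\mapsto T_{f_x}$ extends to a contraction on $\T$, and the stated continuity and covariance pass to norm limits. The map $x\mapsto A_xP_x$ is bounded and strongly continuous, and $\Cn$ is dense in $\mathcal M$. This gives uniqueness and multiplicativity.
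\end{proof}

The operators $A_x$ with $x\in\partial\Cn$ are the \emph{limit operators} of $A$. For Gaussian weights they are those of \cite{FH,F24}, up to the reflection $x\mapsto-x$. Since $A_x(z,w)=(A_xP_xk_w^{\varphi_x})(z)$, the kernel of $A_x$ depends continuously on $x$, pointwise. In particular, $\widetilde{A_x}=(\widetilde A)_x$.

\subsection{Localization without loss}
To avoid the factor $\|P\|$, we renorm $W$ as an $\ell^p$ sum:
\begin{align*}
\tn{v}_x:=\big\|\big(\|P_xv\|_p,\ \|v-P_xv\|_W\big)\big\|_{\ell^p}.
\end{align*}
This norm is equivalent to $\|\cdot\|_W$, uniformly in $x$. Fix $A\in\T$, and let $\widehat A_x$ be one of the two extensions $A_xP_x$ and $A_xP_x+I-P_x$. For $v\ne0$ put
\begin{align*}
q_x(v):=\tn{\widehat A_xv}_x/\tn{v}_x .
\end{align*}
For the first extension, $\sup_vq_x(v)=\|A_x\|$. For the second, $\inf_vq_x(v)=\min\{1,\nu(A_x)\}$, where $\nu(B):=\inf_{\|u\|_p=1}\|Bu\|_p$. In both cases, $q_{x+a}(U_av)=q_x(v)$.

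\begin{lem}\label{lem:local}
For every $\varepsilon>0$ there is $L>0$ with the following property. For all $x\in\mathcal M$ and $0\ne v\in W$ there are $v_+,v_-\in W\setminus\{0\}$, each supported in a closed ball of radius $L$ that meets the support of $v$, such that
\begin{align*}
q_x(v_+)\ge q_x(v)-\varepsilon,\qquad q_x(v_-)\le q_x(v)+\varepsilon .
\end{align*}
\end{lem}
\begin{proof}
For $L\ge1$ let $\tau_a(z):=c_L\max\{0,1-|z-a|/L\}$, where $c_L\simeq L^{-2n/p}$ is chosen so that $\|\tau_a\|_p=1$. Let $1_a$ be the indicator function of $B(a,L+1)$. For a function $\Phi$ of $a$, we write $\av{\Phi}$ for its norm in $L^p(da)$. Below, $o(1)$ refers to $L\to\infty$ and is uniform in $x$ and $v$.

Fubini's theorem, or inspection if $p=\infty$, gives $\av{\|\tau_av\|_p}=\|v\|_p$ and $\av{\|1_av\|_W}\lesssim L^{2n/p}\|v\|_W$. Since $|(\tau_av)^\ast-\tau_av^\ast|\le c_LL^{-1}1_av^\ast$, we also have
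\begin{align}\label{eq:average}
\av{\|\tau_av\|_W}=(1+o(1))\|v\|_W .
\end{align}
Next, $|\tau_a(z)-\tau_a(w)|\le c_LL^{-1}|z-w|(1_a(z)+1_a(w))$. Hence, if $B$ is an integral operator with kernel bounded by $C_0e^{-\theta|z-w|/2}$, then
\begin{align*}
|[B,\tau_a]v|\le C_0c_LL^{-1}\big(1_a\,(h\ast|v|)+h\ast(1_a|v|)\big),\qquad h(y):=|y|e^{-\theta|y|/2}.
\end{align*}
By \eqref{eq:young}, $\av{\|[B,\tau_a]v\|_W}\lesssim C_0L^{-1}\|v\|_W$. This applies to $P_x$ and to $T_{f_x}P_x$ for $f\in\BUC(\Cn)$. Approximating $A$ by such $T_f$, and using \eqref{eq:average} together with $\|A_x-T_{f_x}\|\le\|A-T_f\|$, we obtain
\begin{align}\label{eq:commutator}
\av{\|[P_x,\tau_a]v\|_W}+\av{\|[\widehat A_x,\tau_a]v\|_W}=o(1)\|v\|_W .
\end{align}
Apply $\av{\|\tau_au\|_p}=\|u\|_p$ to $u=P_xv$, apply \eqref{eq:average} to $v-P_xv$, and commute $\tau_a$ with $P_x$ by \eqref{eq:commutator}. This gives the first of the two relations
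\begin{align*}
\av{\,\tn{\tau_av}_x\,}=\tn{v}_x+o(1)\|v\|_W,\qquad\av{\,\tn{\widehat A_x\tau_av}_x\,}=\tn{\widehat A_xv}_x+o(1)\|v\|_W .
\end{align*}
The second follows by applying the first to $\widehat A_xv$ and using \eqref{eq:commutator} again. For large $L$, the second left-hand side divided by the first is therefore within $\varepsilon/2$ of $q_x(v)$. This quotient lies between the infimum and the supremum of $q_x(\tau_av)$ over all $a$ with $\tau_av\ne0$. So we can take $v_\pm=\tau_{a_\pm}v$ for suitable $a_\pm$.
\end{proof}

Let $Q_x:=q_x$ for the first extension and $Q_x:=-q_x$ for the second. Let $N_x(R)$ be the supremum of $Q_x(v)$ over all $v\ne0$ supported in $\overline{B(0,R)}$. By Lemma \ref{lem:limit}, $x\mapsto N_x(R)$ is continuous on $\mathcal M$. The corresponding supremum for the ball $\overline{B(a,R)}$ is $N_{x+a}(R)$.

\begin{prop}\label{prop:attained}
Let $A\in\T$. The supremum of $\|A_x\|$ over $x\in\partial\Cn$ is attained. If $\nu(A_x)>0$ for every $x\in\partial\Cn$, then $\inf_{x\in\partial\Cn}\nu(A_x)>0$.
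\end{prop}
\begin{proof}
Let $S$ be the supremum of $Q_x(v)$ over $x\in\partial\Cn$ and $v\ne0$. Both claims follow once we find $x\in\partial\Cn$ with $\sup_vQ_x(v)=S$. Let $L_j$ be the radius which Lemma \ref{lem:local} provides for $\varepsilon=2^{-j}$, and let $R_j:=2(L_1+\dots+L_j)$.

Given $i\in\mathbb N$, choose $y\in\partial\Cn$ and $v$ with $Q_y(v)\ge S-2^{-i}$. Apply Lemma \ref{lem:local} successively with $\varepsilon=2^{-i},2^{-i+1},\dots,2^{-1}$. This yields functions $v_i,\dots,v_1$ and points $a_i,\dots,a_1$ with
\begin{align*}
\operatorname{supp}v_j\subset\overline{B(a_j,L_j)},\qquad|a_j-a_{j+1}|\le L_j+L_{j+1},\qquad Q_y(v_j)\ge S-2^{1-j}.
\end{align*}
Then $v_j$ is supported in $\overline{B(a_1,R_j)}$. Hence $x=y+a_1$ satisfies $N_x(R_j)\ge S-2^{1-j}$ for all $j\le i$. These are closed conditions on $x$, and $\partial\Cn$ is compact. So some $x\in\partial\Cn$ satisfies them for all $j\in\mathbb N$.
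\end{proof}

Recall that $\|A\|_{ess}$ is the distance from $A$ to the set of \emph{all} compact operators.

\begin{thm}\label{thm:norm}
For $A\in\T$ we have $\|A\|_{ess}=\|A+\TK\|=\max_{x\in\partial\Cn}\|A_x\|$.
\end{thm}
\begin{proof}
Let $K$ be compact, let $z_\gamma\to x\in\partial\Cn$, and let $v\in W$ have compact support. Put $u_\gamma:=U_{z_\gamma}^{-1}P_{z_\gamma}v\in\F$. Then $\|u_\gamma\|_p\to\|P_xv\|_p$ and $U_{z_\gamma}Au_\gamma\to A_xP_xv$ in $W$. The functions $Ku_\gamma$ lie in a compact subset of $\F$, so $\|1_DU_{z_\gamma}Ku_\gamma\|_p\to0$ for every ball $D$. Hence,
\begin{align*}
\|1_DA_xP_xv\|_p\le\|A+K\|\,\|P_xv\|_p .
\end{align*}
The functions $P_xv$ are dense in $\F_x$, so $\|A_x\|\le\|A\|_{ess}\le\|A+\TK\|$.

For the opposite inequality, we use the first extension and $x=0\in\Cn$. Since $AT_{\chi_R}\in\TK$, it suffices to estimate $\|AT_{1-\chi_R}\|$. Let $u\in\F$ with $\|u\|_p=1$, and let $v:=(1-\chi_R)u$. Then $v-Pv=[P,\chi_R]u$, whose norm in $W$ is $O(1/R)$. As $\|v\|_p\le1$, we get $\tn{v}_0\le1+o(1)$ as $R\to\infty$, uniformly in $u$. The function $v$ vanishes on $B(0,R)$. So, with $\varepsilon$ and $L$ as in Lemma \ref{lem:local},
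\begin{align*}
\|AT_{1-\chi_R}u\|_p=q_0(v)\tn{v}_0\le(1+o(1))\Big(\varepsilon+\sup_{|a|\ge R-L}N_a(L)\Big).
\end{align*}
By continuity, the last supremum tends to $\max_{x\in\partial\Cn}N_x(L)\le\sup_{x\in\partial\Cn}\|A_x\|$ as $R\to\infty$. Now let $\varepsilon\to0$ and use Proposition \ref{prop:attained}.
\end{proof}

\subsection{The algebra of compatible families}
The following definition is modelled on \cite[Section 6.2]{F24}, to which it reduces for Gaussian weights.

\begin{defn}
A \emph{compatible family} is a uniform family $\gamma(x)\in\T_{\varphi_x}$, $x\in\partial\Cn$, such that $\gamma(x)_a=\gamma(x+a)$ for all $a\in\Cn$, and such that $x\mapsto\widetilde{\gamma(x)}(0)$ is continuous. The set of compatible families, with pointwise operations and the norm $\sup_x\|\gamma(x)\|$, is denoted by $\mathfrak{lim}\,\T$.
\end{defn}

\begin{thm}\label{thm:iso}
The map $A+\TK\mapsto(A_x)_{x\in\partial\Cn}$ is an isometric algebra isomorphism of $\T/\TK$ onto $\mathfrak{lim}\,\T$.
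\end{thm}
\begin{proof}
We have $(T_{e_\xi})_x=e_\xi(x)T_{e_\xi}$ with $|e_\xi(x)|=1$. Hence $\omega_{A_x}\le\omega_A$, and $(A_x)_x$ is compatible by Lemma \ref{lem:limit}. The map is an isometric homomorphism by Theorem \ref{thm:norm}.

Let $\gamma$ be compatible. By Tietze's theorem, there is $f\in\BUC(\Cn)=C(\mathcal M)$ with $f(x)=\widetilde{\gamma(x)}(0)$ on $\partial\Cn$. Then $f_x=\widetilde{\gamma(x)}$ by covariance. Let $\kappa^{(j)}$ be given by Proposition \ref{prop:approx} for the family $\gamma$ and $\varepsilon=2^{-j}$, and let $B^{(j)}$ be the Toeplitz operator on $\F$ with symbol $\kappa^{(j)}\star_\varphi f$. The limit function of this symbol at $x$ is $\kappa^{(j)}\star_{\varphi_x}f_x$. Therefore,
\begin{align*}
\|B_x^{(j)}-\gamma(x)\|\le2^{-j},\qquad x\in\partial\Cn .
\end{align*}
By Theorem \ref{thm:norm}, $(B^{(j)}+\TK)_j$ is a Cauchy sequence. Its limit is mapped to $\gamma$.
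\end{proof}

\subsection{The Fredholm criterion}
\begin{thm}\label{thm:fredholm}
An operator $A\in\T$ is Fredholm if and only if $A_x$ is invertible for every $x\in\partial\Cn$. In this case, $\|(A+\TK)^{-1}\|=\max_{x\in\partial\Cn}\|A_x^{-1}\|$. In particular, for every $A\in\T$,
\begin{align*}
\sigma_{ess}(A)=\bigcup_{x\in\partial\Cn}\sigma(A_x).
\end{align*}
\end{thm}
\begin{proof}
By Proposition \ref{prop:regularizer} and Theorems \ref{thm:norm} and \ref{thm:iso}, it suffices to show that $\gamma(x):=A_x^{-1}$ is compatible whenever all these inverses exist. They lie in $\T_{\varphi_x}$ by Theorem \ref{thm:xia}, and they are uniformly bounded by Proposition \ref{prop:attained}. The identity $[\gamma(x),T_{e_\xi}]=-\gamma(x)[A_x,T_{e_\xi}]\gamma(x)$ shows that the family is uniform. Covariance is inherited from $(A_x)_x$.

The operators $\widehat A_x=A_xP_x+I-P_x$ on $W$ depend strongly continuously on $x$ and have uniformly bounded inverses. So the inverses are strongly continuous as well. Since $x\mapsto k_0^{\varphi_x}\in W$ is continuous, so is $x\mapsto\gamma(x)k_0^{\varphi_x}=\widehat A_x^{-1}k_0^{\varphi_x}$. Evaluating at $0$ shows that $x\mapsto\widetilde{\gamma(x)}(0)$ is continuous.
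\end{proof}

We can now extend the description of the essential centre from \cite{BC,Hagger,F24}. Let $\operatorname{VO}_\partial(\Cn)$ be the space of functions of vanishing oscillation, i.e.\ of all $f\in\BUC(\Cn)$ such that $f_x$ is constant for every $x\in\partial\Cn$.

\begin{cor}
An operator $A\in\T$ commutes with $\T$ modulo $\TK$ if and only if $A=T_f+K$ with $f\in\operatorname{VO}_\partial(\Cn)$ and $K\in\TK$.
\end{cor}
\begin{proof}
The limit operators of $T_f+K$ are scalar, so the condition is sufficient by Theorem \ref{thm:norm}. Conversely, suppose that $A_x$ commutes with every $T_{e_\xi}$. With $k=k^{\varphi_x}$, the Fourier transform of $\zeta\mapsto A_x(z,\zeta)k(\zeta,w)-k(z,\zeta)A_x(\zeta,w)$ then vanishes, hence so does this function. Taking $\zeta=z$ and $\zeta=w$ gives
\begin{align*}
A_x(z,w)=\widetilde{A_x}(z)k(z,w)=\widetilde{A_x}(w)k(z,w).
\end{align*}
So $\widetilde{A_x}$ is locally constant and $A_x=\widetilde A(x)I$. Thus $\widetilde A\in\operatorname{VO}_\partial(\Cn)$, and $A-T_{\widetilde A}\in\TK$ by Theorem \ref{thm:norm}.
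\end{proof}

\subsection{The space \texorpdfstring{$F_\varphi^\infty$}{F-infinity}}\label{sec:infty}
Let $\mathcal E_\psi$ be the set of operators whose kernels satisfy $|A(z,w)|\le Ce^{-\delta|z-w|}$ for some $C,\delta>0$. We view them as integral operators, so that they act on every $F_\psi^p$ and on $f_\psi^\infty$. They form a $\ast$-algebra which contains the Toeplitz operators and is dense in $\T_\psi$.

The operator $P$ maps finite measures to $F_\psi^1$ and bounded functions to $F_\psi^\infty$. Hence $(f_\psi^\infty)'\cong F_\psi^1$ and $(F_\psi^1)'\cong F_\psi^\infty$ under the $L^2$ pairing, and $A\in\mathcal E_\psi$ acts on $F_\psi^\infty$ as the second adjoint of $A|_{f_\psi^\infty}$. The two operators have the same norm. Indeed, for $u\in F_\psi^\infty$ the functions $u_R:=P(\chi_Ru)\in f_\psi^\infty$ satisfy $\|u_R\|_\infty\le(1+C/R)\|u\|_\infty$, and $Au_R\to Au$ pointwise.

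So restriction is an isometric isomorphism between the Toeplitz algebras over $F_\psi^\infty$ and $f_\psi^\infty$, and its inverse is $A\mapsto A^{\ast\ast}$. It preserves compactness, invertibility, the Fredholm property and the index. We define limit operators over $F_\varphi^\infty$ through this isomorphism.

Theorems A and B now transfer to $F_\varphi^\infty$, except for the inequality $\|A_x\|\le\|A+K\|$ with an arbitrary compact $K$ on $F_\varphi^\infty$. For this, note that the net $(u_\gamma)$ in the proof of Theorem \ref{thm:norm} is bounded in $C_0(\Cn)$ and tends to $0$ locally uniformly, hence weakly. Thus $\|Ku_\gamma\|_\infty\to0$, and the same argument applies. This completes the proofs of Theorems A and B.

Applying Theorem \ref{thm:xia} to pre-adjoints shows that the Toeplitz algebra over $F_\varphi^\infty$ consists of the \emph{weak$^\ast$ continuous} operators $A$ with $\omega_A(\delta)\to0$. Weak$^\ast$ continuity cannot be omitted here.

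\begin{ex}
Let $\varphi$ be Gaussian, so that the $U_a$ can be taken to be the Weyl operators. Then $(U_au)(0)=u(a)$ and $U_zU_a=e_\xi(z)U_aU_z$, where $\xi$ depends only on $a$. By Dirichlet's approximation theorem, there is a universal net $z_\gamma\to\infty$ with $e_\xi(z_\gamma)\to1$ for every $\xi$. Put $\Lambda(u):=\lim_\gamma u(z_\gamma)$ for $u\in F_\varphi^\infty$. Then
\begin{align*}
\Lambda(U_au)-\Lambda(u)=\lim_\gamma\big((U_{z_\gamma}u)(a)-(U_{z_\gamma}u)(0)\big).
\end{align*}
By Cauchy's estimates, $\|\Lambda U_a-\Lambda\|\lesssim|a|$ for $|a|\le1$. Hence $a\mapsto U_aAU_a^{-1}$ is norm continuous for the rank one operator $Au:=\Lambda(u)k_0$.

This operator vanishes on $f_\varphi^\infty$, but it is not zero. Indeed, for large $d$ the function $\sum_{w\in d\mathbb Z^{2n}}k_w\in F_\varphi^\infty$ is bounded away from zero near $d\mathbb Z^{2n}$, and $\operatorname{dist}(z_\gamma,d\mathbb Z^{2n})\to0$. So $\widetilde A=0$, and $A$ is not in the Toeplitz algebra. Consequently, Lemma 3.4(1),(3) and Theorems 3.1 and 4.1 of \cite{F24} (arXiv numbering) require that weak$^\ast$ continuity be included in the definition of $\mathcal C_1(F_t^\infty)$. The Fredholm criterion of that paper is not affected.
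\end{ex}

\section{Dependence on the exponent}\label{sec:p}
The first half of Theorem C is contained in the following result. Its proof begins with the Combes--Thomas argument \cite{CT}.

\begin{thm}
For $A\in\mathcal E_\varphi$, the spectrum, the essential spectrum and the Fredholm index are the same on all the spaces $F_\varphi^p$, $0<p\le\infty$, and $f_\varphi^\infty$.
\end{thm}
\begin{proof}
By Section \ref{sec:infty}, it suffices to consider the spaces $\F$. Let $B\in\mathcal E_\psi$ be invertible on $\F_\psi$ for one $p$. Then $\widehat B:=BP+I-P$ is invertible on $W$, and the kernel of $\widehat B-I$ decays exponentially. Let $\rho(z):=e^{\delta\min\{|z-w|,N\}}$. By \eqref{eq:young}, $\|\rho\widehat B\rho^{-1}-\widehat B\|_{W\to W}=O(\delta)$, uniformly in $w$ and $N$. For small $\delta$ we get
\begin{align*}
\|\rho B^{-1}k_w\|_W\le C\|\rho k_w\|_W\le C' .
\end{align*}
Letting $N\to\infty$ shows that $B^{-1}\in\mathcal E_\psi$. So $B$ is invertible for every $p$.

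The kernel of $A_x$ is the pointwise limit of the kernels of $A_z$ as $z\to x$. Hence $A_x$ lies in $\mathcal E_{\varphi_x}$ and does not depend on $p$. With Theorem \ref{thm:fredholm}, this proves the claims on the spectra.

Now let $A$ be Fredholm. On $F_\varphi^2$, the operator $T_\chi$ is compact, positive and injective. So $A^\ast A+T_\chi$ is injective and Fredholm of index zero. It therefore has an inverse $B$, and $B\in\mathcal E_\varphi$. If $u\in F_\varphi^\infty$ and $Au=0$, then $u=BT_\chi u$ decays exponentially. Thus $\ker A$ does not depend on $p$, and the same holds for $\ker A^\ast$.

By \eqref{eq:functional}, a continuous functional $\ell$ on $\F$ is determined by the function $h(w)=\overline{\ell(k_w)}$ in $F_\varphi^\infty$, and $\ell A=0$ if and only if $A^\ast h=0$. Conversely, each $h\in\ker A^\ast$ is integrable and defines such a functional. So the range of $A$ has codimension $\dim\ker A^\ast$ for every $p$.
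\end{proof}

The second half of Theorem C is proved by the following example. It places Kakutani's weighted shift (see \cite{Rickart}) on a tree.

\begin{ex}
Let $V$ be the rooted binary tree, let $|\sigma|$ be the depth of a vertex $\sigma$, and let $\sigma0,\sigma1$ be its children. Let $\ord(j)$ be the exponent of $2$ in the integer $j$. On $\ell^p(V)$, or on $c_0(V)$ if $p=\infty$, define
\begin{align*}
S\delta_\sigma:=2^{-\ord(|\sigma|+1)}(\delta_{\sigma0}+\delta_{\sigma1}).
\end{align*}
For fixed $N$, the vectors $S^N\delta_\sigma$ have disjoint supports. Since $N!$ divides every product of $N$ consecutive integers,
\begin{align*}
\|S^N\|=\sup_\sigma\|S^N\delta_\sigma\|_p=2^{N/p-\ord(N!)}.
\end{align*}
The supremum is attained whenever $|\sigma|$ is divisible by a power of $2$ exceeding $N$.

Let $S_j$ arise from $S$ by deleting all edges which enter a depth divisible by $2^j$. Then $\|S-S_j\|\le2^{1/p-j}$. The remaining edges split $V$ into components with $2^{2^j}-1$ vertices each. These partitions become coarser as $j$ grows, and the components of the root exhaust $V$. We can therefore identify $V$ with $\mathbb N$ in such a way that all components, for all $j$, are intervals. Then every $S_j$ is a band matrix.

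Let $a_\sigma:=(d\sigma,0,\dots,0)\in\Cn$ with $d>0$ large. By \eqref{eq:kernel} and \eqref{eq:mean}, the maps $Jc:=\sum_\sigma c_\sigma k_{a_\sigma}$ and $Eu:=(u(a_\sigma))_\sigma$ are bounded between the sequence space and $\F$. The matrix $G:=EJ=(k(a_\sigma,a_{\sigma'}))$ has its diagonal bounded below. For large $d$, its off-diagonal part is small in the algebra norm $\sum_le^{|l|}\sup_\sigma|G_{\sigma,\sigma+l}|$. So $G^{-1}$ exists and has exponential off-diagonal decay. Put
\begin{align*}
A:=JSG^{-1}E .
\end{align*}
For every $p$, this is the norm limit of the operators $JS_jG^{-1}E\in\mathcal E_\varphi$. Hence $A\in\T$ by Theorem \ref{thm:xia}.

From $A^N=JS^NG^{-1}E$ we get $\|A^N\|\lesssim\|S^N\|$. Further, $A^Nk_{a_\sigma}=JS^N\delta_\sigma$, and $J$ is left invertible. By Theorem \ref{thm:compact}, $\|Kk_a\|_p\to0$ as $a\to\infty$ for every $K\in\TK$. Letting $\sigma\to\infty$ through vertices at which the above supremum is attained, we obtain
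\begin{align*}
\|A^N+\TK\|\simeq2^{N/p-\ord(N!)},
\end{align*}
with constants independent of $N$. We have $\ord(N!)/N\to1$. For $1\le p\le\infty$, Proposition \ref{prop:regularizer} and the spectral radius formula now show that $A$ has essential spectral radius $2^{1/p-1}$.
\end{ex}

\section{Discussion}
Within the class \eqref{eq:weight}, no restriction on $p$ remains, and Theorem B holds without loss in the constants. Our results do not cover weights whose local scale varies, such as the doubling weights of \cite{HV22} or their analogues in several variables \cite{LWZ}. There, translations would have to be combined with dilations. Lemma \ref{lem:wiener} uses only analyticity and a compact family of kernels with uniform decay, so it may well adapt. Lemmas \ref{lem:band} and \ref{lem:local} use Euclidean geometry and would need substitutes. The same applies to Bergman spaces.

For Gaussian weights, Fulsche \cite{F26} has recently shown that $\mathcal D_0$ is an algebra if and only if $\T_{lin}(\mathcal D_0)$ is one. It would be interesting to know whether this equivalence holds for the admissible spaces of an arbitrary weight.

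\end{document}
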